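# Traveling waves for the FPU chain: reduction to a phase plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the bounded traveling waves of an FPU chain with positive stiffness, assuming that the speed of the wave is at least $1/\sqrt3$ times the largest sound speed that it encounters. Nothing is assumed about sign, shape, symmetry, or decay. The advance-delay equation for the profile turns out to be equivalent to a second order ordinary differential equation, whose phase portrait is homeomorphic to that of the Boussinesq approximation. Hence every such wave is a constant, a monotone front, a one-bump solitary wave, or a wavetrain with one crest per period. None of these solitary waves is subsonic. For the $\alpha$-model, the assumption follows from an a priori bound whenever the lower equilibrium has positive stiffness.

## 1. Introduction

The Fermi–Pasta–Ulam (FPU) chain is the system
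$$\ddot q_j=\phi'(q_{j+1}-q_j)-\phi'(q_j-q_{j-1}),\qquad j\in\mathbb Z. \tag{1.1}$$
A traveling wave with speed $1/\tau$ is a solution $q_j(t)=u(j-t/\tau)$. Set $(\mathcal Du)(x)=u(x+\frac12)-u(x-\frac12)$. The strain $v=\mathcal Du$ satisfies $v''=\tau^2\mathcal D^2\phi'(v)$. If $v$ is bounded, then two integrations give
$$v=A^2f(v),\qquad f=\tau^2\phi'+\kappa, \tag{1.2}$$
where $\kappa$ is a constant and $A$ is convolution with the indicator function of $[-\frac12,\frac12]$. Thus $A^2$ is convolution with $K(x)=\max\{1-|x|,0\}$. Conversely, a solution of (1.2) yields a traveling wave via $u'=Af(v)$.

By a *wave* we mean a bounded continuous solution of (1.2). Our aim is to find all of them. The constant waves, or *equilibria*, are the fixed points of $f$. The number $f'(v)$ is the squared ratio of the sound speed at strain $v$ to the wave speed. So an equilibrium $v_*$ is called supersonic if $f'(v_*)<1$ and subsonic if $f'(v_*)>1$.

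Much is known about existence. Variational methods produce solitary waves [5,7], wavetrains [8,12], and fronts [13]. Arioli and Koch [17] used computer-assisted estimates to construct solitary waves with several bumps, for potentials with a repulsive quadratic term. For an attractive term, their numerical search found only one-bump waves, and their method was limited to supersonic speeds.

Far less is known about which waves do not exist. Waves of small amplitude can be described by center manifold reduction [10] or through the KdV limit [9]. Herrmann and Matthies proved local uniqueness of unimodal solitary waves at high energy [14], and uniqueness for piecewise linear forces under a shape constraint [19]. In [14] they note that moderate speeds require new methods. For water waves, subcritical solitary waves were excluded by Kozlov, Lokharu, and Wheeler [18]. We know of no earlier classification of waves of finite amplitude and arbitrary shape for a non-integrable chain.

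In applications, (1.2) is often replaced by the Boussinesq, or quasi-continuum, approximation [2,3]
$$y-\tfrac1{12}y''=f(y). \tag{1.3}$$
This equation conserves the energy $\frac1{24}(y')^2+U(y)$, where $U(y)=F(y)-\frac12y^2$ and $F'=f$. Its predictions agree well with lattice computations even at large amplitude; see e.g. [20]. Our main result says that its phase portrait is topologically exact.

**Theorem 1.1.** *Let $f\in C^1(\mathbb R)$ satisfy $\inf f'>0$, $\sup f'\le3$, and $\liminf_{|y|\to\infty}f(y)/y>1$.*

*(a) For every $(a,b)\in\mathbb R^2$ there is exactly one wave with $v(0)=a$ and $v'(0)=b$.*

*(b) There is a Lipschitz function $g$ on $\mathbb R^2$, even in its second argument, such that the waves are precisely the solutions of*
$$v''=g(v,v'). \tag{1.4}$$

*(c) The orbits of (1.4) are mapped onto the orbits of (1.3) by a homeomorphism $(a,b)\mapsto(\eta(a),\zeta(a,b))$ of the plane. The function $\eta$ is increasing and fixes every equilibrium, and $\zeta(a,b)$ has the sign of $b$.*

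Thus existence and multiplicity of waves can be read off the graph of $U$. The condition at infinity only serves to keep all orbits bounded. If $0<f'\le3$ on a compact interval, then all three hypotheses can be met by changing $f$ outside this interval.

**Corollary 1.2.** *Let $f$ be of class $C^1$, with $0<f'\le3$ on a compact interval $J$. A nonconstant wave with values in $J$ is one of the following:*

- *a strictly monotone front,*
- *a solitary wave with exactly one critical point,*
- *a periodic wave with exactly two critical points per period.*

*It is symmetric about each critical point, and it does not tend to a subsonic equilibrium at either end. Up to translation, at most two such waves tend to a given equilibrium as $x\to+\infty$, one from above and one from below.*

For waves that approach an equilibrium, a bound on chord slopes already determines the sign and excludes subsonic speeds.

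**Theorem 1.3.** *Let $f$ be continuous and differentiable at $0$, with $f(0)=0$. Let $v\ne0$ be a wave that tends to $0$ at $+\infty$. Assume that $p_0\le f(y)/y\le3$ for some $p_0>0$ and all nonzero $y$ in the range of $v$. Then $v$ has no zero, and $f'(0)\le1$.*

Some upper bound on $f'$ is needed in Theorem 1.1. For a harmonic chain $f(v)=\mu v$ with $\mu>9\pi^2/4$, the waves form a space of dimension at least six. The constant $3$ is not optimal, and we do not know the best one.

The proofs rest on the linear equation $w=A^2(pw)$, which is satisfied by the difference of any two waves. For a totally positive kernel one could appeal to oscillation theory [1]. But $K$ is not totally positive, as its Fourier transform has real zeros. For delay equations, reductions to a plane have been obtained from a spectral gap [4] or a monotone count of zeros [6]. We borrow from that theory the idea of singling out slowly oscillating solutions. In place of a Lyapunov function, we find a notion of slow oscillation that is both open and closed, and that therefore survives homotopies.

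### 1.1. The α-model and the β-model

Consider $f(v)=\mu v+v^m$, as in [17]. In the $\alpha$-model ($m=2$), an affine change of variables brings the equation for any wave to this form with $\mu\le1$. Here $\mu$ is the slope of $f$ at the lower equilibrium. The next theorem has no hypothesis on the amplitude.

**Theorem 1.4.** *Let $f(v)=\mu v+v^2$.*

*(a) If $0<\mu<1$, then there is a number $M_*>1-\mu$ such that, up to translation, the following list of waves is complete:*

- *the constants $0$ and $1-\mu$,*
- *for each $M\in(1-\mu,M_*)$, one wavetrain with maximum $M$ and one crest per period,*
- *one positive one-bump solitary wave, with maximum $M_*$.*

*If $\mu=1$, then the only wave is $0$.*

*(b) If $1\le\mu\le\frac94$, then no nonzero wave tends to $0$ at either end. So the chain has no solitary wave whose speed lies between $\frac23$ and $1$ times the sound speed.*

Part (a) does not extend to all $\mu<0$, since [17] gives a solitary wave with three extrema at $\mu=-\frac14$.

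**Corollary 1.5.** *Let $f(v)=\mu v+v^3$ with $\mu>0$. Let $v\neq0$ be a wave that tends to $0$ at both ends and satisfies $\mu+\|v\|_\infty^2\le3$. Then $\mu<1$. Moreover, $|v|$ is positive, symmetric about some point, and strictly decreasing away from that point.*

For $\mu>0$, these results confirm the absence of multi-bump waves observed in [17]. The confirmation is complete for $m=2$, and it holds up to amplitude $\sqrt{3-\mu}$ for $m=3$. We do not treat larger amplitudes in the $\beta$-model, slower waves, or the degenerate case $\mu=0$.

## 2. Slow solutions

Fix $p_0\in(0,2]$. A *coefficient* is a measurable function $p$ with $p_0\le p\le3$. We study continuous solutions $w:\mathbb R\to\mathbb R$ of
$$w=A^2(pw), \tag{2.1}$$
with no restriction on their growth. Let $S$ be an antiderivative of $pw$. Integration by parts gives
$$w(x)=\int_x^{x+1}S-\int_{x-1}^xS,\qquad w'(x)=S(x+1)-2S(x)+S(x-1). \tag{2.2}$$
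We use three local measures of size:
$$|w|_x=\bigl(w(x)^2+w'(x)^2\bigr)^{1/2},\qquad \|w\|_x=\max_{|y-x|\le6}|w(y)|,\qquad \operatorname{osc}_xS=\operatorname*{osc}_{[x-1,x+1]}S.$$
The letters $c,C$ denote positive constants, which in this section depend only on $p_0$.

**Definition 2.1.** A solution $w$ is *slow* on an interval $I$ if the following hold.

- (S1) Every zero of $w$ in $I$ is simple.
- (S2) If $x<y\le x+1$ lie in $I$ and $S(x)=S(y)$, then $w(x)w(y)<0$.

"Slow" without qualification means slow on $\mathbb R$. A *zigzag* is a set of points $x_0<x_1<x_2<x_3\le x_0+1$ such that
$$\max\{S(x_0),S(x_2)\}<\min\{S(x_1),S(x_3)\},$$
or such that the same holds for $-S$.

For a slow solution, $S$ takes no value three times in a closed unit interval. So $S$ has no zigzag. Also, a critical value of $S$ is not repeated within distance $1$.

The absence of zigzags is preserved under uniform limits. Slowness, on the other hand, is an open condition. Suppose that $w$ is slow on a compact interval $I$, that $w_n\to w$ in $C^1(I)$, and that $S_n\to S$ uniformly on $I$. Then $w_n$ is slow on $I$ for large $n$.

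This is clear for (S1). If pairs $x_n<y_n$ violated (S2), then by (S2) for $w$, a subsequence would have a common limit $x$. Since $w_n$ has a zero in $(x_n,y_n)$, we would get $w(x)=0$. But then $w_n$ is strictly monotone near $x$, so $w_n(x_n)w_n(y_n)<0$ after all.

The following lemma, which is proved in Section 6, says that the closed condition implies the open one.

**Lemma 2.2.** *Assume that $S$ has no zigzag in $[x_1-2,x_2+2]$, and that $\operatorname{osc}_xS>0$ for all $x\in[x_1,x_2]$. Then $w$ is slow on $[x_1,x_2]$.*

To apply it, we need to control the growth of slow solutions.

**Proposition 2.3.** *If $w$ is slow on $[x-3,x+3]$, then $\operatorname{osc}_yS\le C\operatorname{osc}_xS$ for $|y-x|\le\frac12$.*

**Proof.** Take $x=0$, $S(0)=0$, and $\operatorname{osc}_0S=1$. The variation of $S$ on $[0,1]$ is at most $2$, so $\int_0^1|w|\le2/p_0$. By (2.2), the function
$$R(x)=\int_1^{1+x}S \tag{2.3}$$
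differs from $w$ by at most $2$ on $[0,1]$. Hence $\int_0^1|R|\le C$.

Let $M$ be the maximum of $|S|$ on $[-\frac32,\frac32]$, and suppose that $M>2$. By symmetry we may assume that $S(y)=M$ for some $y\in(1,\frac32]$. We claim that $S\ge M/2$ on a subinterval of $[1,2]$ of length $\frac1{12}$. This implies $\int_0^1|R|\ge cM$, and hence $M\le C$.

The claim is clear if $S$ increases on $[y,2]$. Otherwise, let $z\in[y,2)$ be the first local maximum, and let $M'=S(z)\ge M$. Then $S\le M'$ on $[z-1,z+1]$, and $|S|\le M'$ on $[-1,z]$. By (2.2) we have $w\le2M'$, and thus $S'\le6M'$, on $[z-1,z]$. So $S\ge M'/2$ on $[z-\frac1{12},z]$. This interval lies in $[1,2]$, because $|S|\le1$ on $[-1,1]$. **QED**

We say that solutions $w_n$ with coefficients $p_n$ *converge* if $p_n\to p$ weak-$*$ and $w_n\to w$ in $C^1_{\rm loc}$. In this case $w$ solves (2.1), and suitably normalized $S_n$ tend to $S$ locally uniformly.

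**Proposition 2.4.** *(a) Slow solutions satisfy $\|w\|_x\le C|w|_x$. A sequence of slow solutions with $|w_n|_0$ bounded has a convergent subsequence, and the limit is either slow or zero.*

*(b) There is $\varepsilon>0$ with the following property. If $w$ is slow, $u$ solves the same equation, and $\|u\|_x\le\varepsilon|w|_x$, then $w-u$ is slow on $[x-5,x+5]$.*

**Proof.** Consider first slow solutions with $S_n(0)=0$ and $\operatorname{osc}_0S_n=1$. By Proposition 2.3 and (2.2), the functions $S_n,w_n,w_n'$ are locally bounded and locally equi-Lipschitz. So a subsequence converges.

The limit $S$ has no zigzag. It also inherits the inequality of Proposition 2.3, so $\operatorname{osc}_xS>0$ for all $x$. By Lemma 2.2 the limit is slow, and in particular $|w|_0>0$. It follows that $|w|_0$, $\|w\|_0$, and $\operatorname{osc}_0S$ are uniformly comparable for slow solutions. This proves (a).

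If (b) were false, there would be counterexamples at $x=0$ with $|w_n|_0=1$ and $\|u_n\|_0\to0$. By (2.2), $u_n\to0$ in $C^1[-5,5]$. This contradicts (a) and the openness of slowness. **QED**

The next result shows that slowness near both ends of an interval can be continued to its interior.

**Proposition 2.5.** *Let $e$ be slow, let $u$ solve the same equation, and let $x_1<x_2$. If $\|u\|_{x_i}\le\varepsilon|e|_{x_i}$ for $i=1,2$, then $e-u$ is slow on $[x_1,x_2]$.*

**Proof.** For every $t\in[0,1]$, the solution $e-tu$ is slow on both intervals $[x_i-5,x_i+5]$. The set of $t$ for which it is slow on $I=[x_1-5,x_2+5]$ is open and contains $0$.

At a limit point of this set, $S$ has no zigzag in $I$, and the inequality of Proposition 2.3 holds for $x\in[x_1-2,x_2+2]$. Since $\operatorname{osc}_{x_1}S>0$, we get $\operatorname{osc}_xS>0$ for all these $x$. Lemma 2.2 gives slowness on $[x_1-2,x_2+2]$, and hence on $I$. So the set is also closed. **QED**

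## 3. The linear equation in more detail

The goal of this section is to show that every nonzero bounded solution of (2.1) is slow. A *slow plane* is a two-dimensional space of solutions of (2.1), all of whose nonzero elements are slow. The map $w\mapsto(w(x),w'(x))$ is an isomorphism from such a plane to $\mathbb R^2$.

For two solutions, write $\mathbf w=(w_1,w_2)$ and $\mathbf S=(S_1,S_2)$, and define
$$\begin{aligned}W(w_1,w_2)&=\iint_{y<s<x}K(x-y)\,p(x)p(y)\det\bigl(\mathbf w(y),\mathbf w(x)\bigr)\,dx\,dy\\&=\int_{s-1}^s\det\bigl(\mathbf S(s)-\mathbf S(t),\ \mathbf S(t+1)-\mathbf S(s)\bigr)\,dt.\end{aligned} \tag{3.1}$$
The two expressions agree because $K(x-y)$ is the measure of $\{t:t<y,\ x<t+1\}$ when $y<x$. The derivative of the first with respect to $s$ is $p(s)\det\bigl(\mathbf w(s),A^2(p\mathbf w)(s)\bigr)=0$. So $W$ does not depend on $s$. This form, and the first integral in Section 4, are of the kind studied by Bakker and Scheel [16].

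**Proposition 3.1.** *Let $w_1,w_2$ be a basis of a slow plane, and let $D=w_1w_2'-w_2w_1'$. Then $c\le W(w_1,w_2)/D(x)\le C$ for all $x$, with constants that depend only on $p_0$.*

**Proof.** By (S1), $D$ has no zero. If $x_0<x_1<x_2\le x_0+1$, then the points $\mathbf S(x_i)$ are not collinear. Otherwise a nontrivial combination of $S_1$ and $S_2$ would take one value three times. So
$$\det\bigl(\mathbf S(x_1)-\mathbf S(x_0),\ \mathbf S(x_2)-\mathbf S(x_1)\bigr)$$
has constant sign. Taking the three points close together shows that this is the sign of $D$. Thus $W/D>0$ by (3.1).

By Proposition 2.4(a), the bases of slow planes whose data at $0$ are $(1,0)$ and $(0,1)$ form a sequentially compact set. The ratio $W/D(0)$ is continuous on this set, so the bounds are uniform. **QED**

We construct slow planes from periodic problems. In the next statement, the results of Section 2 are used with $p_0/3$ in place of $p_0$.

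**Proposition 3.2.** *Let $L>0$ and $0<\delta<1$. To each coefficient $p$ one can assign a number $\lambda\in[1,1+\delta]$, and a slow plane for a coefficient that has values in $[p_0/3,3]$ and equals $p/\lambda$ on $[-L,L]$. The assignment depends only on the restriction of $p$ to $[-L,L]$, and it is continuous for the sup-norm.*

*In particular, every coefficient has a slow plane.*

**Proof.** For $N>2L$, let $\hat p$ be the $N$-periodic function that equals $p$ on $[-L,L]$ and $2$ on the rest of $[-N/2,N/2]$. Consider $A\hat pA$ on the Hilbert space of real functions with $w(x+2N)=-w(x)$. This operator is compact and nonnegative. Its eigenvalues $\lambda_1(\hat p)\ge\lambda_2(\hat p)\ge\ldots$ are nondecreasing in $\hat p$.

For $\lambda>0$, the operator $A$ maps the eigenspace isomorphically onto the space of solutions of $\lambda w=A^2(\hat pw)$ in this Hilbert space. Denote the latter by $E_j(\hat p)$ when $\lambda=\lambda_j(\hat p)$. Its dimension is even, because translation by $N$ acts on it with square $-1$.

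For a constant coefficient $r$, the eigenfunctions are $\cos kx$ and $\sin kx$, with $k$ an odd multiple of $\pi/2N$. The eigenvalues are $r\widehat K(k)$, where
$$\widehat K(k)=4k^{-2}\sin^2(k/2).$$
This function decreases strictly on $(0,2\pi)$, and it is at most $\pi^{-2}$ for $k\ge2\pi$.

We claim that $E_j(\hat p)$ is a slow plane if $\lambda_j(\hat p)\ge1$. Put $p_t=\hat p+t(3-\hat p)$ for $0\le t\le1$. Then $1\le\lambda_j(p_t)\le3$, so $p_t/\lambda_j(p_t)$ has values in $[p_0/3,3]$. Let $\mathcal T$ be the set of $t$ for which all nonzero elements of $E_j(p_t)$ are slow. For such $t$ the dimension is $2$, by (S1).

We have $1\in\mathcal T$, since sinusoids with $0<k<2\pi$ are slow. The set $\mathcal T$ is open, because a double eigenvalue cannot split here and slowness is an open condition on periodic solutions.

If $t$ is a limit point of $\mathcal T$, then $E_j(p_t)$ contains a slow element by Proposition 2.4(a). The slow elements form an open and closed subset of the connected set $E_j(p_t)\setminus\{0\}$. So $t\in\mathcal T$. This proves the claim.

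It remains to choose $N$ and $j$. The operator $A(\hat p-2)A$ has trace norm at most $8L$. So at most $n=\lceil32L/\delta\rceil$ of its singular values exceed $\delta/4$, and
$$\lambda_{j+n}(2)-\delta/4\le\lambda_j(\hat p)\le\lambda_{j-n}(2)+\delta/4.$$
For large $N$ we can choose $j$ such that both $\lambda_{j\pm n}(2)$ lie in $[1+\delta/4,1+3\delta/4]$. This choice does not depend on $p$. Continuity follows since $\lambda_j(\hat p)$ is an isolated eigenvalue of constant multiplicity.

For the last assertion, let $L\to\infty$ and $\delta\to0$, and apply Proposition 2.4(a) to normalized bases. **QED**

**Theorem 3.3.** *If $E$ is a slow plane for $p$, then every bounded solution of (2.1) belongs to $E$. In particular, every nonzero bounded solution is slow.*

**Proof.** For a solution $u$, define $Pu\in E$ by requiring $W(u-Pu,e)=0$ for all $e\in E$. We have $|W(u,e)|\le C\|u\|_x|e|_x$. Choose $e$ with unit data at $x$, orthogonal to the data of $Pu$. Then Proposition 3.1 yields
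$$|Pu|_x\le C\|u\|_x. \tag{3.2}$$
So if the theorem is false, there is a bounded solution $u\ne0$ with $Pu=0$. Let
$$\mathcal B=\{e\in E: u-e\text{ is not slow}\}.$$
This set is open by Proposition 2.4(a). It is nonempty, since some $u-e$ has a double zero at the origin.

Let $e\in\mathcal B\setminus\{0\}$. Then $u-e$ fails to be slow on some interval $[-n,n]$. By Proposition 2.5, the inequality $\varepsilon|e|_x<\|u\|_x$ holds either for all $x\ge n$ or for all $x\le-n$. So $\mathcal B$ is covered by the two subspaces of $E$ on which $|e|_x=O(\|u\|_x)$ as $x\to+\infty$ and as $x\to-\infty$, respectively. One of them must be all of $E$, say the first.

For a basis $e_1,e_2$ of $E$, the Wronskian $D(x)$ is bounded away from zero by Proposition 3.1. Also, $|e_i|_x\le C\|u\|_x\le C$ for large $x$. It follows that
$$\|u\|_x\ge c,\qquad c|e|_0\le|e|_x\le C|e|_0\qquad(e\in E) \tag{3.3}$$
for all large $x$.

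Translate by a sequence $x_n\to+\infty$, and take a limit of $p,u,e_1,e_2$. We obtain a new coefficient, slow plane, and bounded solution, which we denote by the same letters. We still have $Pu=0$, and now (3.3) holds for all $x\in\mathbb R$.

For these new data, $\mathcal B$ is again open and nonempty. It contains no large $e$, by (3.3) and Proposition 2.4(b). Suppose that $e\ne0$ and that $u-e$ is slow. By (3.2) and (3.3),
$$|u-e|_x\ge c\|u-e\|_x\ge c|e|_x\ge c|e|_0\qquad\text{for all }x.$$
So Proposition 2.4(b) shows that $u-e'$ is slow for all $e'\in E$ near $e$. Thus $\mathcal B\setminus\{0\}$ is a nonempty proper subset of $E\setminus\{0\}$ that is both open and closed. This is impossible. **QED**

## 4. The phase plane

Every continuous solution of (1.2), bounded or not, has the first integral
$$H=F(v(s))-\iint_{y<s<x<y+1}f(v(x))f(v(y))\,dx\,dy. \tag{4.1}$$
Indeed, both terms have derivative $f(v(s))v'(s)$ with respect to $s$.

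Let $v_*$ be an equilibrium. Its value of $H$ is $U(v_*)$. The difference $w=v-v_*$ solves (2.1) with $pw=f(v)-v_*$. Suppose that $w(s)=0$. Inserting $f(v)=v_*+S'$ into (4.1), we find
$$H-U(v_*)=Q_s(w),\qquad Q_s(w)=\int_s^{s+1}\bigl[S(x-1)-S(s)\bigr]S'(x)\,dx. \tag{4.2}$$

**Proposition 4.1.** *(a) If $w$ is slow and $w(s)=0$, then $Q_s(w)>0$.*

*(b) If $p\ge1+\delta$ on a half-line, with $\delta>0$, then every solution of (2.1) has a zero in this half-line.*

**Proof.** (a) We may take $s=0$ and $S(0)=0$, with $S(x)>0$ for $0<|x|\le1$. By (S2), $S$ increases on some interval $[0,\alpha]$ and decreases on $[\alpha,1]$. Let $x_1\le\alpha\le x_2$ denote the solutions of $S=r$. Then
$$Q_0(w)=\int_0^{S(1)}S(x_1-1)\,dr+\int_{S(1)}^{S(\alpha)}\bigl[S(x_1-1)-S(x_2-1)\bigr]\,dr.$$
The first integral is positive. In the second we have $S(x_2-1)\le r$, since otherwise $x_2-1,0,\alpha,x_2$ is a zigzag. It follows that $S(x_1-1)\ge S(x_2-1)$, since otherwise $x_1-1,x_2-1,0,x_1$ is a zigzag.

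(b) Suppose that $w>0$ on the half-line. Let $\psi$ be one positive arch of a sinusoid, of length $\ell\ge1$, extended by zero and placed well inside the half-line. Then $A^2\psi\ge\widehat K(\pi/\ell)\psi$. So
$$\int\psi w=\int(A^2\psi)\,pw\ge(1+\delta)\widehat K(\pi/\ell)\int\psi w,$$
which is false for large $\ell$. **QED**

**Proof of Theorem 1.3.** The wave solves (2.1) with $p=f(v)/v$, so it is slow by Theorem 3.3. Letting $s\to+\infty$ in (4.1) gives $H=U(0)$. By (4.2) and Proposition 4.1(a), $v$ has no zero. Now Proposition 4.1(b) excludes $f'(0)>1$. **QED**

**Proof of Theorem 1.1.** The difference of two waves is a bounded solution of (2.1), with $p$ a difference quotient of $f$. By Theorem 3.3 it is slow or zero. This proves uniqueness in (a).

For existence, fix an equilibrium $v_*$. There is one, since $f(y)-y$ changes sign. We may assume that $(a,b)\ne(v_*,0)$. For $z\in C[-L,L]$ put
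$$p_z=\int_0^1f'(v_*+tz)\,dt.$$
Take the plane that Proposition 3.2 assigns to $p_z$, with $\delta=1/L$, and let $e_z$ be its element with data $(a-v_*,b)$ at $0$. The map $z\mapsto e_z$ is continuous on $C[-L,L]$, and its range is relatively compact by Proposition 2.4(a). So it has a fixed point by Schauder's theorem.

Letting $L\to\infty$ along a subsequence, we obtain a solution $v$ of (1.2) with data $(a,b)$, such that $v-v_*$ is slow. To see that $v$ is bounded, we show that among all solutions with $v-v_*$ slow,
$$H\to+\infty\qquad\text{as}\qquad|v-v_*|_0\to\infty. \tag{4.3}$$
Suppose that $r_n=|v_n-v_*|_0\to\infty$. Along a subsequence, $(v_n-v_*)/r_n$ converges to a slow solution $w$. Then $|v_n|\to\infty$ almost everywhere, so the limit coefficient is at least $1+\delta$ for some $\delta>0$. Thus $w$ has a zero $s$, which is simple. Applying (4.2) at nearby zeros of $v_n-v_*$ gives
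$$\bigl(H_n-U(v_*)\bigr)/r_n^2\to Q_s(w)>0.$$
This proves (4.3). All translates of $v$ have the same value of $H$, so $v$ is bounded.

For (b), let $g(a,b)=v''(0)$, where $v$ is the wave with data $(a,b)$. The difference $w$ of two waves satisfies $|w''(0)|\le12\|w\|_0\le C|w|_0$. So $g$ is Lipschitz. It is even in $b$, because (1.2) is invariant under reflection. By translation invariance, every wave solves (1.4). By (a), this accounts for all solutions of (1.4).

For (c), note first that $g(a,0)=0$ if and only if $f(a)=a$. Suppose that $g(a,0)<0$. The wave with data $(a,0)$ is symmetric about each critical point, so $a$ is its global maximum. Then (1.2) gives $a<f(a)$. The case $g(a,0)>0$ is analogous. Thus $-g(a,0)$ has the sign of $U'(a)$.

Regard $H$ as a function of $(a,b)$. It is continuous and even in $b$. Let $v$ be a nonconstant wave with data $(a,b)$, and let $\xi\in\mathbb R^2$ be not parallel to $(b,g(a,b))$. For $t_n\to0$, let $v_n$ be the wave with data $(a,b)+t_n\xi$. Along a subsequence, $(v_n-v)/t_n$ converges to a solution $z$ of (2.1) with $p=f'(v)$.

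The function $v'$ and the functions $z+rv'$, $r\in\mathbb R$, are nonzero limits of multiples of differences of waves. For instance,
$$z+rv'=\lim\,\bigl(v_n(\cdot+rt_n)-v\bigr)/t_n.$$
So $v'$ and $z$ span a slow plane. By (4.1), the difference quotients of $H$ converge to
$$f(v(0))z(0)-\iint_{y<0<x<y+1}\bigl[f(v(x))(pz)(y)+(pz)(x)f(v(y))\bigr]\,dx\,dy.$$
This equals $W(v',z)$, as is seen by substituting $pv'=(f(v))'$ in (3.1) and integrating by parts. By Proposition 3.1, every derived number of $H$ in the direction $\xi$ therefore has the sign of
$$b\,\xi_2-g(a,b)\,\xi_1.$$

Consequently $H(a,b)$ is strictly increasing in $b\ge0$. Furthermore, on each component of the complement of the set of equilibria, $V=H(\cdot,0)$ is strictly monotone, in the same sense as $U$. We have $V=U$ at the equilibria, and both functions tend to $+\infty$ at $\pm\infty$, by (4.3) and the hypothesis on $f$. So there is an increasing homeomorphism $\eta$ of $\mathbb R$ that fixes the equilibria and satisfies $V=U\circ\eta$. Define
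$$\zeta(a,b)=\operatorname{sign}(b)\sqrt{24\bigl(H(a,b)-V(a)\bigr)}.$$
By (4.3), the map $(\eta,\zeta)$ is a homeomorphism of the plane. It carries $H$ to the energy of (1.3).

A level set of this energy, with the equilibria removed, is a one-dimensional manifold. Hence the same is true for $H$. For both equations, the nonconstant orbits are disjoint, open, connected subsets that cover these manifolds. So they are the connected components, and they correspond under $(\eta,\zeta)$. **QED**

**Proof of Corollary 1.2.** Change $f$ outside $J$ so that Theorem 1.1 applies. Symmetry about critical points holds because $g$ is even in its second argument. The other claims are elementary for (1.3), where a subsonic equilibrium is a strict local minimum of $U$. They carry over by part (c). **QED**

## 5. Polynomial potentials

In the $\alpha$-model, the substitution $y=v+\mu/2$ turns (1.2) into
$$y=A^2y^2+P,\qquad P=\mu/2-\mu^2/4. \tag{5.1}$$

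**Proposition 5.1.** *Every bounded solution of (5.1) satisfies $P\le y<1.49-2P$.*

**Proof.** The lower bound is obvious. Let $G=3K*K-K$. Then $G\ge0$, and for $t=1-|x|\in[0,1]$ we have
$$G=\tfrac12\bigl(1+t+3t^2-3t^3\bigr)\ge\tfrac12.$$
Using (5.1) twice and completing the square, we get
$$y(0)+2P=\int\bigl(3Ky-Gy^2\bigr)\le\frac94\int_{-1}^1\frac{K^2}G=\frac32\int_0^1\frac{3t^2}G\,dt.$$
Since $(G-1)^2(2G-1)\ge0$, we have $1/G\le4-5G+2G^2$. A direct computation gives
$$\int_0^13t^2G\,dt=\tfrac{41}{40},\qquad\int_0^13t^2G^2\,dt=\tfrac{593}{560}.$$
So $y(0)+2P\le\frac32\cdot\frac{139}{140}<1.49$. The same holds for every translate of $y$. **QED**

**Proof of Theorem 1.4.** Let $0<\mu\le1$, so that $P>0$. The number $y_0=\inf y$ is positive and satisfies $y_0\ge y_0^2+P$. Hence $y_0\ge\mu/2$, which means that $v\ge0$. By Proposition 5.1, every wave takes its values in $J=[0,(3-\mu)/2]$ and stays below the right endpoint of $J$. On $J$ we have $\mu\le f'\le3$.

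Extend $f$ from $J$ as required by Theorem 1.1, with slope $3$ to the right of $J$. Consider the nonnegative orbits of (1.3). For $\mu=1$ there is only the equilibrium $0$. For $\mu<1$ there are the two equilibria, one loop homoclinic to $0$, and the closed orbits inside this loop.

By Theorem 1.1(c), the same list describes the nonnegative waves of the extended equation. The maxima of the nonzero ones fill an interval $[1-\mu,M_*]$. This interval cannot contain the right endpoint of $J$, since the corresponding wave would solve the original equation. So all of these waves solve the original equation. This proves (a).

For $1\le\mu\le\frac94$, the chord slope $f(v)/v=y+\mu/2$ satisfies
$$0<\mu-\tfrac14\mu^2\le y+\tfrac12\mu\le\tfrac32+\tfrac12\mu(\mu-1)<3.$$
So (b) follows from Theorem 1.3 and reflection if $\mu>1$, and from (a) if $\mu=1$. **QED**

**Proof of Corollary 1.5.** By Theorem 1.3 we have $\mu\le1$, and we may assume that $v>0$. Let $\Gamma=K^3/6$, so that $\Gamma''=K-\delta_0$. If $\mu=1$, then $(\Gamma*v)''=-A^2v^3<0$. This is impossible for a bounded function.

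For $\mu<1$ we use moving planes in integral form [11]. For $x>0$ put $d_s(x)=v(s-x)-v(s+x)$. Then
$$d_s(x)=\int_0^\infty\bigl[K(x-y)-K(x+y)\bigr]p_s(y)d_s(y)\,dy,$$
with $\mu\le p_s\le9$. The kernel has values in $[0,1]$ and mass at most $1$, and it is positive for $|x-y|<1$. So if $d_s\ge0$, then $d_s$ is either positive or identically zero.

Fix $\theta\in(\mu,1)$. Where $d_s(y)<0$ and $s+y$ is large, we have $p_s(y)\le\mu+3v(s+y)^2\le\theta$. For large $s$, the negative part $d_s^-$ thus satisfies $\|d_s^-\|_\infty\le\theta\|d_s^-\|_\infty$, and so it vanishes.

As $v$ is not monotone, there is a smallest $s_0$ such that $d_s\ge0$ for all $s\ge s_0$. Suppose that $d_{s_0}>0$. Given a small $\delta>0$, the function $d_s^-$ vanishes on $[\delta,1/\delta]$ for $s$ near $s_0$. Then $\|d_s^-\|_\infty\le(\theta+9\delta)\|d_s^-\|_\infty$, which contradicts the minimality of $s_0$. So $v$ is symmetric about $s_0$. Since $v$ is not periodic, $d_s>0$ for all $s>s_0$. Hence $v$ is strictly decreasing on $(s_0,\infty)$. **QED**

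## 6. Estimates on a unit interval

It remains to prove Lemma 2.2. This is where the bound $p\le3$ is essential. The equation and the notion of a zigzag are invariant under translation, under $S\to-S$, and under the reflection $S(x)\to-S(-x)$, which replaces $w(x)$ by $w(-x)$. We write
$$d(y)=S(y)-S(y-1),\qquad\text{so that}\qquad w(x)=\int_x^{x+1}d.$$
The following observation is used several times. Suppose that $S$ has no zigzag in a closed unit interval and vanishes at one of its endpoints. Then the subsets of this interval where $S>0$ and where $S<0$ are intervals.

### 6.1. An integral inequality

**Proposition 6.1.** *Let $T$ be a nonconstant nondecreasing Lipschitz function on $[0,1]$, with $T(0)\le0\le T(1)$. Then the inequality*
$$T'(x)\le3\Bigl(\int_x^1T-\int_0^xT\Bigr)$$
*cannot hold at almost every point where $T'>0$.*

**Proof.** Suppose that it does. Put $h=T'$, $a=-T(0)$, and $b=T(1)$, and normalize $a+b=1$. The expression in parentheses equals
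$$\int_0^1(1-|x-y|)h(y)\,dy-a(1-x)-bx.$$
Multiply the inequality by $h$ and integrate. After a reflection we may assume that $\int xh\le\int(1-x)h$. Then
$$\tfrac13\int h^2\le1-\iint|x-y|\,h(x)h(y)-\int xh.$$
Let $G(x)=\int_0^xh$. The double integral equals $2\int G(1-G)$, and $\int xh=\int(1-G)$. Therefore
$$1\ge\int_0^1\Bigl[\tfrac13(G')^2+(1-G)(1+2G)\Bigr]dx\ge\frac2{\sqrt3}\int_0^1\sqrt{(1-r)(1+2r)}\,dr.$$
On $[0,\frac14]$ the last integrand is at least $1$. On $[\frac14,1]$ its graph bounds a quarter ellipse of area $9\pi/(32\sqrt2)>0.62$. So the integral exceeds $0.87>\sqrt3/2$, a contradiction. **QED**

### 6.2. Equal values at distance one

**Proposition 6.2.** *If $S$ has no zigzag in $[-1,2]$ and $S(0)=S(1)=0$, then $S$ does not change sign in $[0,1]$.*

**Proof.** Suppose that it does. We may assume that the positive values come first. Let $a>0$ be the maximum of $S$ on $[0,1]$, attained last at $\alpha$. Let $-b<0$ be the minimum, attained first at $\beta>\alpha$. Since there is no zigzag, $S$ is nonincreasing on $[\alpha,\beta]$. Thus $w\le0$ there, and $w(\alpha)=0$. The setting is symmetric under $S(x)\to-S(1-x)$.

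*Case 1: $S\le0$ on $[\alpha-1,0]$ and $S\ge0$ on $[1,1+\beta]$.* Let $T$ be equal to $-a$ on $[0,\alpha]$, to $-S$ on $[\alpha,\beta]$, and to $b$ on $[\beta,1]$. For $x\in[\alpha,\beta]$, (2.2) gives
$$-w(x)\le\int_0^xS-\int_x^1S\le\int_x^1T-\int_0^xT.$$
Since $T'\le-3w$ on this interval, we contradict Proposition 6.1.

*Case 2: otherwise.* By symmetry we may assume that $S(x')>0$ for some $x'\in(\alpha-1,0)$. Let $y\in(0,\alpha]$ with $S(y)>0$. Then $S(y-1)\ge0$, or else $y-1,x',0,y$ is a zigzag. Also $S(y+1)\ge0$, or else $y,\beta,1,y+1$ is a zigzag. So $w'(y)\ge-2a$ by (2.2).

These points $y$ form an interval that ends at $\alpha$. On it we get $w(y)\le2a(\alpha-y)$. Integrating $S'=pw$ yields $a\le3a\alpha^2$, so
$$\alpha^2\ge\tfrac13.$$

Next, for $y\in(\alpha,1)$ we have $S(y-1)\le\max\{S(y),0\}$, or else $y-1,0,\alpha,y$ is a zigzag. So $d\ge-b$ on $(\alpha,1)$. By symmetry, $d\ge-a$ on $(1,1+\beta)$. Hence $-w(x)\le ax+b(1-x)$ on $[\alpha,\beta]$. It follows that
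$$a+b=\int_\alpha^\beta p|w|\le\tfrac32\bigl[a(1-\alpha^2)+b(1-\alpha)^2\bigr]<a+b,$$
a contradiction. **QED**

### 6.3. Degenerate zeros

**Proposition 6.3.** *Assume that $S$ has no zigzag in $[-2,2]$, that $S(0)=w(0)=0$, and that $S(1)\le0\le S(-1)$. Assume also that on neither of the intervals $[-1,0]$ and $[0,1]$ does a negative value of $S$ precede a positive one. Then $S=0$ on $[-1,1]$.*

**Proof.** Let $a\ge0$ be the maximum of $S$ on $[0,1]$, attained first at $\alpha$. Let $-b\le0$ be the minimum on $[-1,0]$, attained last at $-\alpha'$. Put $M=a+b$. If $M=0$, then the claim follows from $w(0)=0$ and (2.2). So suppose that $M>0$. The hypotheses are invariant under reflection, which exchanges $(a,\alpha)$ with $(b,\alpha')$.

On $[0,\alpha]$ the function $S$ is nonnegative. Since there is no zigzag, it is nondecreasing there, so $w\ge0$. Moreover,
$$S(y+1)\le S(y)\qquad(0\le y\le\alpha). \tag{6.1}$$
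Indeed, a violation at $y\in(0,\alpha)$ would make $y,\alpha,1,y+1$ a zigzag.

Let $\Pi(x)=\int_0^xd$. Then $\Pi(1)=w(0)=0$. By (6.1) and its reflected version,
$$0\le w(x)\le-\Pi(x)\ \text{ on }[0,\alpha],\qquad0\le w(x-1)\le\Pi(x)\ \text{ on }[1-\alpha',1].$$
We have $\alpha\le1-\alpha'$. Otherwise $w$ would vanish on $[1-\alpha',\alpha]$, contrary to the choice of $\alpha$. So $\Pi(\gamma)=0$ for some $\gamma\in[\alpha,1-\alpha']$. After a reflection we may assume that $\gamma\ge\frac12$.

Since $d\le M$ on $[0,1]$, we get $w(x-1)\le M(x-\gamma)$ on $[1-\alpha',1]$. Integration gives $b\le\frac32M(1-\gamma)^2$. Thus $b\le(1-\gamma)M$ and $b\le\frac38M$, which means that
$$b\gamma\le a(1-\gamma),\qquad b\le\tfrac35a. \tag{6.2}$$
In particular $a>0$, so $0<\alpha<1$ and $w(\alpha)=0$.

Let $T$ be equal to $S$ on $[0,\alpha]$ and to $a$ on $[\alpha,1]$, and let $R$ be given by (2.3). For $x\in[0,\alpha]$, we obtain from (6.2) that
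$$\begin{aligned}w(x)=\int_x^\gamma d+\int_1^{1+x}d&\le\int_x^\gamma S+b\gamma-\int_0^xS+R(x)\\&\le\int_x^1T-\int_0^xT+R(x).\end{aligned}$$
By Proposition 6.1, $R$ must be positive somewhere in $[0,\alpha]$.

Let $\beta\le1$ be the first zero of $S$ after $\alpha$. We claim that on $[0,\beta]$, no positive value of $R'(y)=S(y+1)$ precedes a negative one. Suppose that $S(y_1+1)>0>S(y_2+1)$ with $y_1<y_2<\beta$. By (6.1), $y_1$ lies to the right of the initial interval on which $S$ vanishes. So $S(y_2)>0$, and $y_2,1,y_1+1,y_2+1$ is a zigzag. This proves the claim.

Thus $R$ is first nonincreasing and then nondecreasing on $[0,\beta]$. Since $R(0)=0$ and $R$ is positive somewhere in $[0,\alpha]$, we have $R\le R(\alpha)$ on $[0,\alpha]$ and $R\ge R(\alpha)$ on $[\alpha,\beta]$.

By (2.2), $w'\ge R'-(2a+b)$ on $[0,1]$. Integrating from $\alpha$ gives
$$w(x)\le(2a+b)(\alpha-x)\ \text{ on }[0,\alpha],\qquad-w(x)\le(2a+b)(x-\alpha)\ \text{ on }[\alpha,\beta].$$
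Now $S$ changes by $a$ across each of these intervals, and one of them has length at most $\frac12$. Therefore
$$a\le\tfrac38(2a+b)\le\tfrac{39}{40}a$$
by (6.2). This is a contradiction. **QED**

**Proof of Lemma 2.2.** Suppose that $w$ has a double zero in $[x_1,x_2]$, say at $0$. Normalize $S(0)=0$. By (2.2) we have $S(1)=-S(-1)$, and we may assume that $S(1)\le0$.

If $S(1)<0$, then the ordering hypothesis of Proposition 6.3 holds, because in each of $[-1,0]$ and $[0,1]$ the sets $\{S>0\}$ and $\{S<0\}$ are intervals. If $S(1)=0$, then it holds by Proposition 6.2. In both cases $\operatorname{osc}_0S=0$, contrary to assumption. This proves (S1).

Suppose now that $x<y\le x+1$ lie in $[x_1,x_2]$, with $S(x)=S(y)=0$ and $w(x)w(y)\ge0$.

Assume first that $w$ vanishes at one of these points. By symmetry we may take this point to be $x=0$. By (S1) it is a strict local extremum of $S$, say a minimum. Then $S(t)>0$ for $0<|t|<1$. Indeed, if $S(t)\le0$, then $t$, $0$, and two points close to $0$ on either side form a zigzag. So $y=1$, and Proposition 6.3 gives a contradiction.

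In the remaining case we may assume that $w(x)$ and $w(y)$ are positive. Then $S$ is positive just to the right of $x$ and negative just to the left of $y$. If $y=x+1$, this contradicts Proposition 6.2. If $y<x+1$, then $x-t,\ x+t,\ y-t,\ y+t$ is a zigzag for small $t>0$. This proves (S2). **QED**
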